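\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cM{\mathcal{M}}
\def\cF{\mathcal{F}}
\def\htop{h_{\rm top}}
\def\hl{\underline{h}}
\def\eps{\varepsilon}
\DeclareMathOperator{\emp}{emp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Birkhoff averages with Bernoulli weights]{On the multifractal spectrum of Birkhoff averages with Bernoulli weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological spectrum of weighted Birkhoff averages without any specification or mixing assumption on the dynamics. Suppose that the weight process is isomorphic to a Bernoulli shift. On every system of finite entropy, we determine the entropy of the set of points which realise a prescribed joining of the weights with an ergodic measure. This gives the whole spectrum of every continuous potential on every uniquely ergodic system. Moreover, we show that the multifractal formalism passes from unweighted to weighted averages on all saturated systems if and only if the weight process is Bernoulli.
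\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a continuous map of a compact metric space $X$ and let $\varphi\colon X\to\R$ be continuous. By Birkhoff's theorem, the averages $\frac1n\sum_{k<n}\varphi(T^kx)$ converge almost everywhere for each invariant measure. Multifractal analysis measures the size of the set on which they converge to a given value. The subject goes back to the work of Besicovitch \cite{Be} and Eggleston \cite{E} on digit frequencies. Bowen \cite{Bo} proved that the generic points of an ergodic measure $\mu$ form a set of topological entropy $h_\mu$, in any system. For non-ergodic measures and for level sets one usually has to glue orbit segments, and the corresponding formulas were obtained under specification and its variants \cite{TV,FLP,PS}.

Fan \cite{F} and B\'ar\'any, Rams and Shi \cite{BRS} raised the same problem for weighted averages, motivated in part by Sarnak's conjecture. Given a bounded sequence $w=(w_k)$, they asked for the value of
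\[
\htop\Big(\Big\{x\in X:\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}w_k\varphi(T^kx)=\alpha\Big\}\Big).
\]
The following answer for random weights is stated in the notation of Section~\ref{sec:results}.

\begin{thm*}[\cite{BRS}]
Let $X$ be a mixing subshift of finite type, let $\nu$ be an ergodic quasi-Bernoulli measure on a finite alphabet, and let $f$ have summable variation. If $\alpha$ is in the relative interior of the domain of $S$, then $\htop(E_w(\alpha))=S(\alpha)$ for $\nu$-almost every $w$.
\end{thm*}

Related conditional spectra had been studied by Feng and Shu \cite{FS}. Later, Liu and Liu \cite{LL} treated skew products with a fibrewise specification property. Nan \cite{N} proved the formula for random dynamical systems whose entropy is upper semicontinuous and whose pressure is differentiable. Thus the known results require either that orbits in $X$ can be glued, or that there is no phase transition.

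We show that random weights can do the gluing themselves, and we identify the weights which always can. They are exactly the processes isomorphic to Bernoulli shifts. For such weights Bowen's theorem extends to all joinings, ergodic or not, in any system of finite entropy. In particular the weighted formula holds on every uniquely ergodic system, although the unweighted averages of such a system have only one limit. For every other ergodic weight process, the formula fails on a subshift which satisfies it in the absence of weights.

\section{Results}\label{sec:results}

Throughout, $(X,T)$ has finite topological entropy; $T$ need not be invertible or expansive. Let $\N=\{0,1,\dots\}$, let $\Lambda\subset\R$ be compact, and let $\nu$ be an ergodic measure for the shift $\sigma$ on $\Omega=\Lambda^\N$. We call $\nu$ \emph{Bernoulli} if its natural extension is isomorphic to an i.i.d.\ process, possibly trivial or of infinite entropy. Examples are i.i.d.\ weights, their stationary codings, and the quasi-Bernoulli measures above (see \cite{W}).

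Let $\cM_\nu$ be the set of $\sigma\times T$-invariant probability measures with first marginal $\nu$. Let $J(\nu,\mu)\subset\cM_\nu$ consist of those with second marginal $\mu$, the \emph{joinings}. The \emph{fibre entropy} of $\lambda\in\cM_\nu$ is
\[
h(\lambda|\nu)=\sup_{\cP}\lim_{n\to\infty}\frac1nH_\lambda(\cP^n\mid\mathfrak B_\Omega),\qquad \cP^n=\bigvee_{k<n}T^{-k}\cP,
\]
where $\cP$ runs over finite Borel partitions of $X$ and $\mathfrak B_\Omega$ is the Borel $\sigma$-algebra of $\Omega$. It equals $h_\lambda-h_\nu$ if $h_\nu<\infty$.

For a continuous $f\colon\Omega\times X\to\R^d$ put $A_n(w,x)=\frac1n\sum_{k<n}f(\sigma^kw,T^kx)$. The weighted averages of the introduction correspond to $f(w,x)=w_0\varphi(x)$. Define
\[
E_w(\alpha,\eps)=\{x:\limsup_{n\to\infty}|A_n(w,x)-\alpha|\le\eps\},\qquad E_w(\alpha)=E_w(\alpha,0),
\]
\[
S_\mu(\alpha)=\sup\Big\{h(\lambda|\nu):\lambda\in J(\nu,\mu),\ \int f\,d\lambda=\alpha\Big\},\qquad S(\alpha)=\sup_\mu S_\mu(\alpha),
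\]
with $\sup\emptyset=-\infty$. Finally, let $P_\nu(g)=\sup_{\lambda\in\cM_\nu}\big(h(\lambda|\nu)+\int g\,d\lambda\big)$. By \cite{LW}, this is the conditional pressure of \cite{BRS}.

\subsection{Topological entropy}
Let $B_n(x,r)$ denote the Bowen balls. For $E\subset X$ let $\mathcal H^s_r(E)=\lim_{N\to\infty}\inf\sum_ie^{-sn_i}$, the infimum being over countable covers of $E$ by balls $B_{n_i}(x_i,r)$ with $n_i\ge N$. Set
\[
\htop(E)=\lim_{r\to0}\inf\{s\ge0:\mathcal H^s_r(E)=0\}\quad(E\ne\emptyset),\qquad\htop(\emptyset)=-\infty.
\]
For a probability measure $m$ on $X$, not necessarily invariant, write
\[
\hl(m,x)=\lim_{r\to0}\liminf_{n\to\infty}-\frac1n\log m(B_n(x,r)).
\]

\begin{lem}[Feng and Huang \cite{FH}]\label{lem:FH}
For every non-empty Borel set $E$,
\[
\htop(E)=\sup\Big\{\int\hl(m,x)\,dm(x):m(E)=1\Big\}.
\]
\end{lem}

Let $G_\mu$ be the set of generic points of an invariant measure $\mu$. We say that $\mu$ is \emph{attained} on a Borel set $Z\subset G_\mu$ if some probability measure $m$ on $Z$ has $\hl(m,x)\ge h_\mu$ almost everywhere. By the Brin--Katok theorem \cite{BK}, an ergodic $\mu$ is attained on every $Z\subset G_\mu$ with $\mu(Z)>0$.

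\subsection{Generic pairs}
Put $\Delta_n(w,x)=\frac1n\sum_{k<n}\delta_{(\sigma^kw,T^kx)}$ and
\[
G_w(\lambda)=\{x\in X:\Delta_n(w,x)\to\lambda\}.
\]
Our first result is a weighted version of Bowen's theorem.

\begin{thm}\label{thm:pairs}
Let $\nu$ be Bernoulli. Let $\mu$ be attained on $Z$; for instance, let $\mu$ be ergodic and $Z=G_\mu$. Then for $\nu$-almost every $w$:
\begin{enumerate}[(1)]
\item $\htop(Z\cap G_w(\lambda))=h(\lambda|\nu)$ for every $\lambda\in J(\nu,\mu)$;
\item $\htop(Z\cap E_w(\alpha))=S_\mu(\alpha)$ for every $d$, every continuous $f$ and every $\alpha\in\R^d$.
\end{enumerate}
\end{thm}

The joinings need not be ergodic, and one null set serves all of them. To our knowledge, even the assertion $G_w(\lambda)\neq\emptyset$ is new. The lifting theorems of Kamae \cite{Ka}, Conze, Downarowicz and Serafin \cite{CDS}, Downarowicz and Weiss \cite{DW} and Downarowicz \cite{D} apply to every generic $w$, but they find $x$ in a full shift or in a system with some form of specification. For the diagonal joining of two fair coins, (1) is related to a theorem of Greenberg, Miller, Shen and Westrick \cite{GMSW}: sequences of effective dimension one agree with random sequences outside a set of density zero.

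\begin{thm}\label{thm:ue}
Let $\nu$ be Bernoulli and let $(X,T)$ be uniquely ergodic. Then for $\nu$-almost every $w$, every continuous $f\colon\Omega\times X\to\R^d$ and every $\alpha\in\R^d$,
\[
\htop(E_w(\alpha))=S(\alpha)=\inf_{p\in\R^d}P_\nu(\langle p,f-\alpha\rangle).
\]
The spectrum is concave and upper semicontinuous, and its domain is compact.
\end{thm}

Here ``almost every'' cannot be replaced by ``every generic''. Downarowicz and Serafin \cite{DS} showed that any bounded sequence with zero mean along all arithmetic progressions is uncorrelated to some strictly ergodic subshift of positive entropy. This applies to each normal sequence of signs and to the M\"obius function; compare Corollary~\ref{cor:pos}.

\subsection{A characterisation of Bernoulli weights}
A system is \emph{saturated} \cite{FLP} if $\htop(G_\mu)=h_\mu$ for every invariant $\mu$. This is the strong form of the unweighted multifractal formalism. It holds under specification and for all $\beta$-shifts \cite{FLP,PS}. We call the system \emph{strongly saturated} if every invariant $\mu$ is attained on $G_\mu$. Uniquely ergodic systems are strongly saturated. So are irreducible subshifts of finite type, by the usual concatenation of typical words (the construction in Lemma~\ref{lem:K}, with connecting words inserted).

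\begin{thm}\label{thm:iff}
For an ergodic measure $\nu$ on $\Omega$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\nu$ is Bernoulli.
\item For every strongly saturated system, every continuous $f$ and every $\alpha$,
\[
\htop(E_w(\alpha))=S(\alpha)\quad\text{for $\nu$-almost every $w$.}
\]
\item For every saturated system and $\nu$-almost every $w$,
\[
\lim_{\eps\to0}\htop(E_w(\alpha,\eps))=\inf_{p\in\R^d}P_\nu(\langle p,f-\alpha\rangle)\quad\text{for all $f$ and $\alpha$.}
\]
\end{enumerate}
When $d=1$, the null set in (ii) can be chosen independently of $\alpha$. If $\nu$ is not Bernoulli, then (ii) and (iii) fail for a strongly saturated subshift with exactly two ergodic measures, a potential $w_0\varphi(x)$ with $\varphi$ real and locally constant, and an interior point $\alpha$ of the domain of $S$.
\end{thm}

Statement (ii) contains the theorem quoted in the introduction, and extends it to boundary values of $\alpha$ and to all continuous potentials. On the other hand, the formalism does not transfer for all completely positive entropy weights, since these need not be Bernoulli \cite{O}. We do not know whether the counterexample can always be made uniquely ergodic.

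\subsection{Examples}
Let $D_w$ be the set of $x$ for which $A_n(w,x)$ diverges. The next corollary applies, with suitable $\mu$ and $\varphi$, to every system of positive finite entropy.

\begin{cor}\label{cor:pos}
Let the weights be i.i.d., centred and non-constant, and let $f=w_0\varphi(x)$. Suppose that $\mu$ is ergodic and that $\varphi$ is not measurable with respect to its Pinsker $\sigma$-algebra. Then there is $a>0$ such that for almost every $w$,
\[
\htop(E_w(\alpha))\ge(1-|\alpha|/a)h_\mu\quad\text{for }|\alpha|\le a,\qquad \htop(D_w)\ge h_\mu.
\]
In particular, if $X$ is uniquely ergodic then $D_w$ has full entropy.
\end{cor}

McGoff and Nobel \cite{MN} expressed the largest correlation of orbits with noise as a maximum over joinings, and related its vanishing to zero entropy. Theorem~\ref{thm:ue} gives the size of every level set.

\begin{ex}
Let $(X,T)$ be uniquely ergodic, with a totally ergodic measure $\mu$. The sequence $u=(\boldsymbol\mu(k+1)^2)_{k\ge0}$, where $\boldsymbol\mu$ is the M\"obius function, is generic for an ergodic measure $\kappa$ with rational discrete spectrum \cite{CS}. Since $\kappa$ and $\mu$ are disjoint, the set $Z=\{u\}\times X$ consists of generic points of $\kappa\times\mu$, and this measure is attained on $Z$ by $\delta_u\times\mu$. Hence, for almost every sequence $w$ of independent fair signs and every $\alpha$, Theorem~\ref{thm:pairs} shows that the $\alpha$-level set of $\frac1n\sum_{k<n}w_k\boldsymbol\mu(k+1)\varphi(T^kx)$ has entropy
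\[
\sup\Big\{h(\lambda|\nu):\lambda\in J(\nu,\kappa\times\mu),\ \int w_0u_0\varphi(x)\,d\lambda=\alpha\Big\}.
\]
\end{ex}

\subsection*{Structure of paper}
Section~\ref{sec:words} contains the upper bound and a matching lemma for finite words. In Section~\ref{sec:bern} we construct generic pairs and prove all the statements on Bernoulli weights. The counterexample is given in Section~\ref{sec:nonbern}, which can be read independently of Section~\ref{sec:bern}.

\section{Typical words}\label{sec:words}

For stationary measures on $\cA^\N$, with $\cA$ finite, we use the metric
\[
\dist(\rho,\rho')=\sum_{k\ge1}2^{-k}\sum_{u\in\cA^k}|\rho[u]-\rho'[u]|.
\]
Its balls are convex, and letter-to-letter maps do not increase it. For $a\in\cA^n$ let $\emp(a)$ be the invariant measure on the orbit of $aaa\cdots$. The word $a$ is \emph{$\delta$-typical} for $\rho$ if $\dist(\emp(a),\rho)<\delta$. Changing at most $\tau n$ letters moves $\emp(a)$ by at most $4\tau$.

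\subsection{Counting}
The following estimates belong to the method of types. We prove them because $\rho$ is not assumed to be ergodic.

\begin{lem}\label{lem:count}
Let $\rho$ be stationary on $(\cA\times\cB)^\N$, with marginals $\rho_\cA$ and $\rho_\cB$, and let $\eps,\eta>0$. For all small $\delta>0$ and all large $n$:
\begin{enumerate}[(a)]
\item for every $a\in\cA^n$, at most $e^{n(h(\rho)-h(\rho_\cA)+\eps)}$ words $b$ make $(a,b)$ $\delta$-typical;
\item for every $\delta$-typical $b\in\cB^n$, at least $e^{n(h(\rho)-h(\rho_\cB)-\eps)}$ words $a$ make $(a,b)$ $\eta$-typical.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $k$ and $\delta$ such that $H_{\rho'}(\cB^k|\cA^k)<k(h(\rho)-h(\rho_\cA)+\eps)$ whenever $\dist(\rho',\rho)<\delta$. Let $b$ be uniformly distributed on the set $F$ to be counted, and let $\rho'$ be the mean of $\emp(a,b)$. Shearer's inequality for the cyclic windows of length $k$ gives
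\[
k\log|F|\le\sum_{i\bmod n}H(b_{[i,i+k)})\le nH_{\rho'}(\cB^k|\cA^k).
\]
The last step holds because the window of $a$ is a function of $i$.

(b) Take integers $k<L$. For $v\in\cB^k$ let $\kappa_v$ be the conditional law, under $\rho$, of the first $k$ letters in $\cA$ given $v$ (any law if $\rho_\cB[v]=0$). Cut $[0,n)$ into segments of length $L$ and a remainder. In each segment choose a uniform residue modulo $k$. Fill every interval $[i,i+k)$ that lies in the segment and starts in this residue class with a sample of $\kappa_{b_{[i,i+k)}}$. Make all choices independently, and put a fixed letter at the other positions. This defines a random word $a$.

Apart from a proportion $k/L+L/n$, every position starts a filled interval with probability $1/k$. Put $\gamma=k/L+L/n+2^k\delta$. The frequency in $(a,b)$ of any word of length $q\le k$ has expectation within $O(q/k+\gamma)$ of its $\rho$-probability. Its variance is $O(L/n)$, since the segments are independent. Conditioning on the residues, we also get
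\[
H(a)\ge\frac nkH_\rho(\cA^k|\cB^k)-n\gamma\log|\cA|\ge n\big(h(\rho)-h(\rho_\cB)-\gamma\log|\cA|\big).
\]
Choose $k$ large, then $L$ large and $\delta$ small, so that for large $n$ we have $\gamma\log|\cA|<\eps/2$ and $(a,b)$ is $\eta$-typical with probability $1-o(1)$. If $N$ is the number of words to be counted, then $H(a)\le\log N+o(n)$, which proves (b).
\end{proof}

With a one-letter alphabet $\cA$, part (a) bounds the total number of typical words.

For partitions $\cP$ of $X$ and $\cQ$ of $\Omega$, and $\lambda\in J(\nu,\mu)$, write
\[
h(\lambda;\cP|\cQ)=h_\lambda(\cQ\times\cP)-h_\nu(\cQ)=\inf_n\frac1nH_\lambda(\cP^n|\cQ^n).
\]
If $\cQ_k$ are increasing partitions whose diameters tend to zero, then
\begin{equation}\label{eq:fibre}
h(\lambda|\nu)-(h_\mu-h_\mu(\cP))\le\inf_kh(\lambda;\cP|\cQ_k)\le h(\lambda|\nu)\le h_\mu.
\end{equation}
Indeed, the infimum equals $\lim_n\frac1nH_\lambda(\cP^n|\mathfrak B_\Omega)$, and passing to a finer partition $\cP'$ increases it by at most $h_\mu(\cP')-h_\mu(\cP)$. Taking partitions with null boundaries, we see that on $J(\nu,\mu)$ the fibre entropy is a uniform limit of upper semicontinuous functions, and hence is upper semicontinuous. It is also affine on $\cM_\nu$.

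The \emph{name} of a point on an interval of times is the word formed by the atoms which it visits. A name is called typical for a measure if it is typical for the corresponding process. The next lemma follows Bowen's argument \cite{Bo}.

\begin{lem}\label{lem:upper}
Let $w\in\Omega$ and $t\ge0$. The set of $x$ for which $(\Delta_n(w,x))_n$ has a limit point $\lambda\in\cM_\nu$ with $h(\lambda|\nu)\le t$ has entropy at most $t$.
\end{lem}

\begin{proof}
Fix $r>0$ and $s>t$. For each such $\lambda$, use \eqref{eq:fibre} to choose $\cP$ and $\cQ$ with null boundaries, $\operatorname{diam}\cP<r$ and $h(\lambda;\cP|\cQ)<s$. By Lemma~\ref{lem:count}(a), $\lambda$ has a neighbourhood $U$ such that, for large $n$, the set $\{x:\Delta_n(w,x)\in U\}$ meets at most $e^{ns}$ atoms of $\cP^n$. So the set of $x$ with $\Delta_n(w,x)\in U$ infinitely often is $\mathcal H^{s'}_r$-null for all $s'>s$. Countably many of these neighbourhoods cover all the measures $\lambda$ in question.
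\end{proof}

If $w$ is generic for $\nu$, all limit points of $\Delta_n(w,x)$ lie in $\cM_\nu$. Hence, for such $w$,
\begin{equation}\label{eq:upper}
\htop(G_\mu\cap E_w(\alpha))\le S_\mu(\alpha),\qquad \htop(E_w(\alpha,\eps))\le\sup_{|\alpha'-\alpha|\le\eps}S(\alpha').
\end{equation}

\subsection{Finitely determined processes}
Let $\bar d(\rho,\rho')$ be the least probability, over all stationary joinings, that the two processes differ at time $0$. An ergodic $\rho$ on $\cA^\N$ is \emph{finitely determined} if for every $\tau>0$ there is $\delta>0$ such that $\bar d(\rho',\rho)<\tau$ for all ergodic $\rho'$ with $\dist(\rho',\rho)<\delta$ and $h(\rho')>h(\rho)-\delta$. We use three theorems of Ornstein; see \cite{O,Sh}.
\begin{itemize}
\item[(O1)] An ergodic finite-valued process is Bernoulli if and only if it is finitely determined.
\item[(O2)] Factors of Bernoulli systems are Bernoulli.
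\item[(O3)] A system generated by an increasing sequence of Bernoulli factors is Bernoulli.
\end{itemize}
The next lemma is a counting form of the almost blowing-up property of Marton and Shields \cite{MS}.

\begin{lem}\label{lem:blow}
Let $\rho$ be finitely determined and $\tau>0$. There is $\delta>0$ with the following property for large $n$. Any two sets of $\delta$-typical words of length $n$, each with at least $e^{n(h(\rho)-\delta)}$ elements, contain words which differ in fewer than $\tau n$ places.
\end{lem}

\begin{proof}
Let $F$ be such a set. Concatenate independent uniform elements of $F$, and shift by a uniform phase in $\{0,\dots,n-1\}$. The resulting process $\rho'$ is ergodic, has entropy $\frac1n\log|F|$, and satisfies $\dist(\rho',\rho)\le\delta+4/n$. So $\bar d(\rho',\rho)<\tau/2$ if $\delta$ is small and $n$ is large.

Extend an optimal joining so that it records the phase. The phase is independent of the $\rho$-process, which is totally ergodic. Conditioning on phase zero, we couple the uniform measure on $F$ with the law of the first $n$ letters of $\rho$, with fewer than $\tau n/2$ expected disagreements. Do this for both sets and glue the two couplings.
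\end{proof}

The following lemma replaces specification. The set $F$ in it has no structure other than its size; all concatenation is done on the side of the weights. The use of blowing-up to pass from many words to nearly all words goes back to Ahlswede, G\'acs and K\"orner \cite{AGK}.

\begin{lem}\label{lem:match}
Let $\rho$ be stationary on $(\cA\times\cB)^\N$, with $\rho_\cA$ finitely determined, and let $\eta>0$. The following holds for all small $\delta>0$ and all large $n$. Let $F\subset\cB^n$ consist of at least $e^{n(h(\rho_\cB)-\delta)}$ words which are $\delta$-typical for $\rho_\cB$. Say that $a\in\cA^n$ is \emph{served} by $F$ if $(a,b)$ is $\eta$-typical for at least $e^{n(h(\rho)-h(\rho_\cA)-\eta)}$ words $b\in F$. Then fewer than $e^{n(h(\rho_\cA)-\delta)}$ of the $\delta$-typical words $a$ are not served.
\end{lem}

\begin{proof}
Let $\delta_0$ be given by Lemma~\ref{lem:blow} for $\rho_\cA$ and $\tau=\eta/8$. Put $\eps=\min(\delta_0,\eta)/4$ and $c=h(\rho)-h(\rho_\cA)$. Join $a\in\cA^n$ to $b\in F$ if $(a,b)$ is $\eta'$-typical. By Lemma~\ref{lem:count}(a) we can choose $\eta'\le\min(\delta_0,\eta/2)$ so that at most $e^{n(h(\rho_\cA)+\eps)}$ words $a$ have a neighbour, and each has at most $e^{n(c+\eps)}$ neighbours. By Lemma~\ref{lem:count}(b), for small $\delta\le\eps$ there are at least $e^{n(h(\rho)-2\eps)}$ edges.

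Let $R$ be the set of words $a$ with at least $e^{n(c-4\eps)}$ neighbours. The other words carry at most $e^{n(h(\rho)-3\eps)}$ edges. Therefore
\[
|R|\ge\tfrac12e^{n(h(\rho_\cA)-3\eps)}\ge e^{n(h(\rho_\cA)-\delta_0)},
\]
and the words in $R$ are $\delta_0$-typical. A word which differs from an element of $R$ in fewer than $\tau n$ places is served, because $\eta'+4\tau\le\eta$ and $4\eps\le\eta$. Now apply Lemma~\ref{lem:blow} to $R$ and the set of unserved $\delta$-typical words.
\end{proof}

\section{Bernoulli weights}\label{sec:bern}

In this section $\nu$ is Bernoulli. Fix an invariant measure $\mu$ on $X$. Fix increasing sequences of finite partitions $\cP_k$ of $X$ and $\cQ_k$ of $\Omega$, with diameters at most $1/k$ and with null boundaries for $\mu$ and $\nu$ respectively. Put
\[
h=h_\mu,\quad h_k=h_\mu(\cP_k),\quad g_k=h_\nu(\cQ_k),\quad \zeta_k=h-h_k+\frac{h+3}k,\quad\zeta_\infty=0.
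\]
Fix also sets $L_k\subset J(\nu,\mu)$ with $1\le|L_k|\le k$. By (O1) and (O2), each $\cQ_k$-process is finitely determined. Choose a decreasing sequence $\delta_k>0$ such that Lemma~\ref{lem:match} holds, with $\eta=1/k$ and $\delta=\delta_k$, for the $\cQ_k\times\cP_k$-process of every $\lambda\in L_k$. Let $\eps_k=\delta_k/(8k)$.

\subsection{The construction}
The idea is to find a tree in $X$ which does not depend on $w$ and branches at nearly the rate $h_\mu$ on every block of times. Lemma~\ref{lem:match} then allows us to follow any joining on each block, except with exponentially small probability. This probability is too large for a union bound over all nodes, so we use a percolation argument instead.

\begin{prop}\label{prop:tree}
Let $k_*\in\{1,2,\dots,\infty\}$. Let $m$ be a probability measure on a Borel set $Z\subset G_\mu$ such that $\hl(m,x)>h-\eps_k$ almost everywhere, for each finite $k\le k_*$. Then for $\nu$-almost every $w$ there are positive integers $k_j\nearrow k_*$ and $n_j$, with $n_{j+1}=\lceil(1+1/k_j)n_j\rceil$, having the following property. For every sequence $\lambda_j\in L_{k_j}$ there is a non-empty compact set $Y\subset Z$ such that
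\begin{enumerate}[(a)]
\item for all $x\in Y$ and all $j$, the $\cQ_{k_j}\times\cP_{k_j}$-name of $(w,x)$ on $[n_j,n_{j+1})$ is $1/k_j$-typical for $\lambda_j$;
\item $\htop(Y)\ge\liminf_jh(\lambda_j|\nu)-\zeta_{k_*}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $0<\kappa<1/4$. It suffices to prove the conclusion on a set of measure at least $1-2\kappa$.

\smallskip
\emph{Step 1: uniform estimates.} For a finite $k\le k_*$ and $n\ge1$ write $n'=\lceil(1+1/k)n\rceil$ and $\ell=n'-n$. Note that $n'\le2k\ell$. We claim that there are a compact set $K\subset Z$ with $m(K)>1/2$, a Borel set $W\subset\Omega$ with $\nu(W)>1-\kappa$, and increasing integers $N_k$, such that all the maps $x\mapsto\cP_k(T^ix)$ are continuous on $K$ and, for $n\ge N_k$:
\begin{itemize}
\item[(K1)] The $\cP_k$-names on $[n,n')$ of points of $K$ are $\delta_k$-typical for $\mu$. For $q\le k$, at most $e^{\ell(h_k-h_q+1/k)}$ of them project to the same $\cP_q$-name.
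\item[(K2)] $K$ meets at most $e^{n(h_k+\eps_k)}$ atoms of $\cP_k^n$, and $m(K\cap C)\le e^{-n(h_k-\eps_k)}$ for each atom $C$.
\item[(W)] For $w\in W$, the $\cQ_k$-name on $[n,n')$ is $\delta_k$-typical for $\nu$, and
\[
\nu(\cQ_k^{n'}(w))\le e^{-\ell(g_k-\delta_k/2)}\nu(\cQ_k^n(w)).
\]
\end{itemize}
Property (W) follows from the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov. By the theorems of Egorov and Lusin we may take $K$ so that the maps above are continuous and the points of $K$ are uniformly generic. Then Lemma~\ref{lem:count}(a) gives (K1) and the first half of (K2).

We may also arrange that for each $k$ there are $r>0$ and $\eps<\eps_k$ such that $m(B_n(x,r))\le e^{-n(h-\eps)}$ for all $x\in K$ and all large $n$, uniformly. Take $i\ge k$ with $1/i<r$. By Lemma~\ref{lem:count}(a), $K\cap C$ meets at most $e^{n(h_i-h_k+\eps_k-\eps)}$ atoms of $\cP_i^n$, and each of them lies in one of these Bowen balls. As $h_i\le h$, the second half of (K2) follows.

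Increase $N_k$ so that, for $n\ge N_k$, Lemma~\ref{lem:match} applies to words of length $\ell$ and
\[
(4k)^{1+2k\log n}e^{-\delta_kn/(2k)}\le\kappa.
\]
Put $n_1=N_1$, let $k_j$ be the largest $k\le k_*$ with $N_k\le n_j$, and define $n_{j+1}$ as in the statement. Write $\ell_j=n_{j+1}-n_j$. Since $n_j\ge(1+1/k_j)^{j-1}$, we have $j\le1+2k_j\log n_j$. Thus
\begin{equation}\label{eq:ej}
e_j:=e^{-\delta_{k_j}\ell_j/2}\le\kappa(4k_j)^{-j}.
\end{equation}

\emph{Step 2: a tree independent of $w$.} Let $b_j(x)$ be the $\cP_{k_j}$-name of $x$ on $[n_j,n_{j+1})$. A \emph{node of level $j$} of a compact set $K'\subset K$ is a non-empty intersection of $K'$ with an atom of $\cP_{k_j}^{n_j}$. Nodes are open and closed in $K'$. A node of level $j$ is \emph{poor} if $b_j$ takes fewer than $\exp(\ell_j(h_{k_j}-\delta_{k_j}))$ values on it.

Remove all poor nodes of all levels from $K$, do the same to the remaining set, and repeat. Let $K_\infty$ be the intersection of these compact sets. Each atom gives rise to at most one removed node. By (K2), with $k=k_j$, the total mass of the nodes removed at level $j$ is at most
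\[
e^{n_j(h_k+\eps_k)}\,e^{\ell_j(h_k-\delta_k)}\,e^{-n_{j+1}(h_k-\eps_k)}\le e^{2\eps_kn_{j+1}-\delta_k\ell_j}\le e_j.
\]
By \eqref{eq:ej}, $m(K_\infty)>0$. By compactness, a value of $b_j$ which occurs in a given atom after every round occurs there on $K_\infty$. Hence $K_\infty$ has no poor nodes.

From now on nodes are those of $K_\infty$. For a node $C$ of level $j$ let $F_C=b_j(C)$. For each $b\in F_C$ choose one node $C_b\subset C$ of level $j+1$ on which $b_j=b$; these are the \emph{children} of $C$. Choose a node of level $1$ as the root. By (K1), each $F_C$ satisfies the hypothesis of Lemma~\ref{lem:match}.

\smallskip
\emph{Step 3: percolation.} Let $a_j(w)$ be the $\cQ_{k_j}$-name of $w$ on $[n_j,n_{j+1})$. For $\lambda\in L_{k_j}$, call the child $C_b$ \emph{$\lambda$-matched} if $(a_j(w),b)$ is $1/k_j$-typical for $\lambda$. Put
\[
R_j(\lambda)=\exp\big(\ell_j(h(\lambda;\cP_{k_j}|\cQ_{k_j})-1/k_j)\big).
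\]
Fix a horizon $I$. Declare all nodes of level $I$ alive. A node of level $j<I$ is alive if, for every $\lambda\in L_{k_j}$, it has at least $R_j(\lambda)/2$ living $\lambda$-matched children; otherwise it is dead. Let $p_j$ be the maximum of $\nu(W\cap\{C\text{ is dead}\}\mid Q)$ over nodes $C$ of level $j$ and atoms $Q$ of $\cQ_{k_j}^{n_j}$ of positive measure. Thus $p_I=0$.

If $C$ is dead, then for some $\lambda\in L_{k_j}$ either $a_j(w)$ is not served by $F_C$, or it is served and more than half of the $\lambda$-matched children are dead. By Lemma~\ref{lem:match} and (W), the intersection of $W$ with the first event has conditional probability at most
\[
e^{\ell_j(g_{k_j}-\delta_{k_j})}e^{-\ell_j(g_{k_j}-\delta_{k_j}/2)}=e_j.
\]
The set of $\lambda$-matched children is constant on each atom of $\cQ_{k_{j+1}}^{n_{j+1}}$. Applying Markov's inequality on each such atom, we bound the conditional probability of the intersection of $W$ with the second event by $2p_{j+1}$. Hence $p_j\le k_j(e_j+2p_{j+1})$, and \eqref{eq:ej} yields
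\[
p_1\le\sum_{j\ge1}(2k_j)^je_j\le\kappa.
\]
The event that a node is alive decreases with $I$. Call a node \emph{immortal} if it is alive for all $I$. The root is immortal for a set of $w$ of measure at least $1-2\kappa$. Since nodes have finitely many children, an immortal node of level $j$ has at least $R_j(\lambda)/2$ immortal $\lambda$-matched children for each $\lambda\in L_{k_j}$.

\smallskip
\emph{Step 4: entropy.} Fix $w$ for which the root is immortal, and a sequence $\lambda_j\in L_{k_j}$. Retain the root and, inductively, the immortal $\lambda_j$-matched children of the retained nodes of level $j$. Let $Y$ be the set of points which lie in a retained node of every level. It is non-empty and compact, and satisfies (a). Let $\pi$ be the probability measure on $Y$ which divides the mass of each retained node equally among its retained children.

Fix a finite $q\le k_*$ and $s<\liminf h(\lambda_j|\nu)$, and put $s'=s-(h-h_q)-3/q$. Let $j$ be large, so that $k=k_j\ge q$. By (K1) and \eqref{eq:fibre}, the proportion of the retained children of a node which have a given $\cP_q$-name on $[n_j,n_{j+1})$ is at most
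\[
\frac{2e^{\ell_j(h_k-h_q+1/k)}}{e^{\ell_j(s-(h-h_k)-1/k)}}\le e^{-s'\ell_j}.
\]
So the atoms of $\cP_q^{n_j}$ have $\pi$-measure $O(e^{-s'n_j})$. For $n_j\le n<n_{j+1}$ we have $n_j\ge(1-1/q)n$. Since $s'\le h$, the atoms of $\cP_q^n$ have measure $O(e^{-n(s-\zeta_q)})$.

Let $\partial_r$ be the closure of the set of points whose $r$-ball meets two atoms of $\cP_q$. As $r\to0$ these sets decrease to the boundary of $\cP_q$, so $\mu(\partial_r)\to0$. Each $x\in Y$ is generic for $\mu$, so $B_n(x,r)$ meets at most $|\cP_q|^{n\mu(\partial_r)+o(n)}$ atoms of $\cP_q^n$. Therefore $\hl(\pi,x)\ge s-\zeta_q$ on $Y$. Take $q=k_*$, or let $q\to\infty$ if $k_*=\infty$. Lemma~\ref{lem:FH} gives (b).
\end{proof}

\subsection{Weighted averages}
Let $f$ be continuous, and let $\operatorname{osc}_k(f)$ be its largest oscillation on an atom of $\cQ_k\times\cP_k$. Property (a) implies that, for $x\in Y$,
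\begin{equation}\label{eq:block}
\Big|\frac1{\ell_j}\sum_{i=n_j}^{n_{j+1}-1}f(\sigma^iw,T^ix)-\int f\,d\lambda_j\Big|\le2\operatorname{osc}_{k_j}(f)+\frac{2\|f\|_\infty}{k_j}.
\end{equation}
Moreover $|A_n-A_{n_j}|\le2\|f\|_\infty/k_j$ for $n_j\le n<n_{j+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Choose joinings $\xi_1,\xi_2,\dots$ such that the points $(\xi_i,h(\xi_i|\nu))$ are dense in the graph of the fibre entropy over $J(\nu,\mu)$. Apply Proposition~\ref{prop:tree} with $L_k=\{\xi_1,\dots,\xi_k\}$ and $k_*=\infty$. Fix a $\nu$-generic $w$ for which its conclusion holds.

Given $\lambda\in J(\nu,\mu)$, choose $\lambda_j\in L_{k_j}$ with $\lambda_j\to\lambda$ and $h(\lambda_j|\nu)\to h(\lambda|\nu)$. By \eqref{eq:block}, the resulting set $Y$ lies in $Z\cap G_w(\lambda)$, and $\htop(Y)\ge h(\lambda|\nu)$. Together with Lemma~\ref{lem:upper}, this proves (1). Statement (2) follows from (1) and \eqref{eq:upper}, because $G_w(\lambda)\subset E_w(\int f\,d\lambda)$.
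\end{proof}

The function $S$ is concave and bounded above, and $P_\nu(\langle p,f\rangle)=\sup_\alpha(S(\alpha)+\langle p,\alpha\rangle)$. By the Fenchel--Moreau theorem,
\begin{equation}\label{eq:legendre}
\inf_pP_\nu(\langle p,f-\alpha\rangle)=\lim_{\eps\to0}\sup_{|\alpha'-\alpha|\le\eps}S(\alpha').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ue}]
Here $G_\mu=X$ and $\cM_\nu=J(\nu,\mu)$, so the first equality is Theorem~\ref{thm:pairs}(2). The fibre entropy is upper semicontinuous on the compact set $J(\nu,\mu)$. Hence $S$ is upper semicontinuous with compact domain, and \eqref{eq:legendre} gives the second equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}, (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii)]
The upper bounds follow from \eqref{eq:upper} and \eqref{eq:legendre}. For (ii), apply Theorem~\ref{thm:pairs} to a sequence of measures $\mu$ along which $S_\mu(\alpha)\to S(\alpha)$.

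Suppose that $d=1$. If $\int f\,d\lambda$ depends only on the second marginal $\mu$ of $\lambda$, then $G_\mu\subset E_w(\int f\,d\lambda)$ for every generic $w$. As $\htop(G_\mu)\ge h(\lambda|\nu)$, the lower bound then holds for all $\alpha$ at once. Otherwise there is a segment $(\lambda_u)_{|u|\le1}$ of joinings with a common second marginal, along which the integral of $f$ is not constant. Let $\alpha$ be interior to the domain of $S$ and let $s<S(\alpha)$. Since $S$ is continuous at $\alpha$, for small $t>0$ there is $\lambda'\in\cM_\nu$ with
\[
(1-t)\int f\,d\lambda'+t\int f\,d\lambda_0=\alpha,\qquad(1-t)h(\lambda'|\nu)>s.
\]
The joinings $(1-t)\lambda'+t\lambda_u$ have a common second marginal $\mu$, so $S_\mu>s$ in a neighbourhood of $\alpha$. By the Lindel\"of property, countably many measures $\mu$ suffice for all interior $\alpha$ and all rational $s$. The two endpoints need only countably many more. Thus one null set serves all $\alpha$.

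For (iii), fix $\lambda\in J(\nu,\mu)$, take $L_k=\{\lambda\}$, and let $k_*$ be finite. Since $\htop(G_\mu)=h_\mu$, Lemma~\ref{lem:FH} gives a measure on $G_\mu$ whose lower local entropy exceeds $h_\mu-\eps_{k_*}$ on a set of positive measure. Its normalised restriction to this set satisfies the hypothesis of Proposition~\ref{prop:tree}. Apply the proposition for every finite $k_*$ and use \eqref{eq:block}. As $\zeta_k\to0$, we find that for almost every $w$,
\[
\htop\Big(E_w\Big(\int f\,d\lambda,\eps\Big)\Big)\ge h(\lambda|\nu)\quad\text{for all $f$ and all $\eps>0$.}
\]
Let $\lambda$ run over a countable set whose image is dense in the graph of the fibre entropy over $\cM_\nu$. By \eqref{eq:legendre}, this proves the lower bound in (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pos}]
For a finite partition $\cP$ let $\cF_i=\bigvee_{k\ge i}T^{-k}\cP$. The tail $\bigcap_i\cF_i$ is contained in the Pinsker $\sigma$-algebra. So, if $\cP$ is fine enough, some bounded function $\xi=\mathbb E(\varphi|\cF_i)-\mathbb E(\varphi|\cF_{i+1})$ is non-zero.

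Let $\nu_0$ be the law of $w_0$ and let $|c|$ be small. Sample $x$ from $\mu$, and then sample the $w_k$ independently with laws $(1+cs\,\xi(T^kx))\,d\nu_0(s)$. This defines an invariant measure $\lambda_c$. The functions $\xi\circ T^k$ are reverse martingale differences, so $\int\prod_{k<n}(1+cs_k\,\xi\circ T^k)\,d\mu=1$ for all $s_k$. Hence $\lambda_c\in J(\nu,\mu)$, and
\[
\int f\,d\lambda_c=c\,\|\xi\|_2^2\int s^2\,d\nu_0.
\]
Fix a small $c>0$ and call this value $a$. The joining $(1-t)\,\nu\times\mu+t\lambda_{\pm c}$ has integral $\pm ta$ and fibre entropy at least $(1-t)h_\mu$. Theorem~\ref{thm:pairs} gives the first assertion.

For the second, apply Proposition~\ref{prop:tree} with $k_*=\infty$, and let $\lambda_j$ alternate between $\nu\times\mu$ and $(1-t)\,\nu\times\mu+t\lambda_c$ on runs of rapidly increasing length. By \eqref{eq:block}, $Y\subset D_w$. Thus $\htop(D_w)\ge(1-t)h_\mu$, and we let $t\to0$.
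\end{proof}

\section{Non-Bernoulli weights}\label{sec:nonbern}

We now assume that $\nu$ is ergodic and not Bernoulli, and complete the proof of Theorem~\ref{thm:iff}. We first find a full-entropy set of generic sequences which correlate poorly with typical weights. We then build a subshift in which every orbit that mixes two ergodic measures must use these sequences.

We use the Jewett--Krieger theorem in the following form \cite{Kr}: an invertible ergodic system of finite entropy is isomorphic to a uniquely ergodic subshift on a finite alphabet. For a locally constant $\varphi$ and a stationary measure $\rho$ put
\[
\beta(\rho)=\max_{\lambda\in J(\nu,\rho)}\int w_0\varphi(y)\,d\lambda(w,y).
\]

\begin{lem}\label{lem:gap}
There are a uniquely ergodic subshift $(Y_1,\mu_1)$ on a finite alphabet $\cA_1$, ergodic measures $\rho_i\to\mu_1$ on $\cA_1^\N$ with $h(\rho_i)\to h(\mu_1)$, and a locally constant $\varphi$ on $\cA_1^\N$, such that
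\[
0\le\beta':=\limsup_{i\to\infty}\beta(\rho_i)<\beta:=\beta(\mu_1).
\]
\end{lem}

\begin{proof}
We work with two-sided sequences. Given $\theta_1<\dots<\theta_N$ which are not atoms of the law of $w_0$, let $q(s)=\#\{i:\theta_i<s\}$. As the thresholds exhaust a dense set, the processes $(q(w_n))_n$ generate the whole system. By (O3), one of them is not Bernoulli. Fix it, let $(Y_1,\mu_1)$ be a uniquely ergodic model for it, and let $\Phi$ be the resulting factor map from the weights onto $Y_1$. Write $q(w_0)=\varphi_0(\Phi w)$. The sequence $(\varphi_0(\sigma^ny))_n$ determines $y$ almost everywhere.

By (O1) and the upper semicontinuity of entropy, there are $c>0$ and ergodic measures $\rho_i\to\mu_1$ with $h(\rho_i)\to h(\mu_1)$ and $\bar d(\rho_i,\mu_1)\ge c$. Let $\mathcal C\subset J(\nu,\mu_1)$ be the compact set of all limit points of sequences $\lambda_i\in J(\nu,\rho_i)$. Let $\Gamma$ be the joining carried by the graph of $\Phi$. The function $\lambda\mapsto\lambda\{(\Phi w)_0\ne y_0\}$ is continuous on measures with first marginal $\nu$, by approximation in $L^1(\nu)$. It is at least $c$ on $J(\nu,\rho_i)$ and vanishes at $\Gamma$. Thus $\Gamma\notin\mathcal C$.

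Similarly, $\lambda\mapsto\int w_0\varphi_0(y)\,d\lambda$ is continuous on $J(\nu,\mu_1)$. We claim that $\Gamma$ is its only maximiser. Put $\psi(k)=\theta_1+\dots+\theta_k$ for $0\le k\le N$. If $s$ is not a threshold, then $k\mapsto sk-\psi(k)$ has its unique maximum at $q(s)$. The integral of $\psi(\varphi_0(y))$ is the same for all joinings. So a maximiser satisfies $\varphi_0(y)=q(w_0)$ almost everywhere, and invariance gives $y=\Phi w$.

Therefore the maximum over $\mathcal C$ is strictly less than the value at $\Gamma$. This remains true when $\varphi_0$ is replaced by a locally constant $\varphi$ close to it in $L^1(\mu_1)$, and then $\beta'<\beta$. Composing $\varphi$ with a power of $\sigma$ does not change any $\beta(\rho)$, so we may assume that $\varphi$ depends only on non-negative coordinates. Subtracting a constant from $\varphi$ shifts all the $\beta(\rho)$ equally, so we may assume that $\int\varphi\,d\mu_1=0$. The product joinings then show that $\beta'\ge0$.
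\end{proof}

From now on $f(w,y)=w_0\varphi(y)$, and we write $h_1=h(\mu_1)$.

\begin{lem}\label{lem:K}
There are a compact set $K\subset\cA_1^\N$ and a probability measure $m_K$ on $K$ such that
\begin{enumerate}[(a)]
\item the points of $K$ are generic for $\mu_1$, uniformly;
\item every cylinder of length $n$ has $m_K$-measure at most $e^{-n(h_1-o(1))}$;
\item for $\nu$-almost every $w$, all $y\in K$ and all $k\ge0$, $\liminf_nA_n(w,\sigma^ky)\le\beta'$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a metric for the weak$^*$ topology on measures on $\Omega$. By compactness there is $0<\gamma_i<1/i$ such that $A_n(w,y)<\beta(\rho_i)+1/i$ whenever $n\ge1/\gamma_i$, the $n$th empirical measure of $w$ is $\gamma_i$-close to $\nu$, and $y_{[0,n)}$ is $\gamma_i$-typical for $\rho_i$.

By the ergodic and Shannon--McMillan--Breiman theorems, there is a set $U_i$ of at least $e^{r_i(h(\rho_i)-1/i)}$ words of some length $r_i$, all of whose concatenations are $\gamma_i/2$-typical for $\rho_i$. Let $K=U_1^{m_1}\times U_2^{m_2}\times\cdots$, and let $m_K$ be the product of the uniform measures. Put $M_i=\sum_{j\le i}m_jr_j$. Choose $m_i$ so large that
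\[
M_{i-1}+r_{i+1}+i<\gamma_iM_i/20,
\]
and that the $M_i$th empirical measure of $w$ is $\gamma_i$-close to $\nu$ with probability at least $1-2^{-i}$.

For $M_i\le n<M_{i+1}$, a prefix of length $n$ consists of words from $U_i$ followed by words from $U_{i+1}$, apart from $o(n)$ letters. This gives (a) and (b). For $i\ge k$, the prefix of $\sigma^ky$ of length $M_i$ is $\gamma_i$-typical for $\rho_i$. So (c) follows from the Borel--Cantelli lemma, along $n=M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff} for non-Bernoulli $\nu$]
Let $M=\|f\|_\infty$ and choose $\delta>0$ with
\begin{equation}\label{eq:delta}
\beta'+2\delta M<(1-2\delta)\beta.
\end{equation}
Let $(Y_0,\mu_0)$ be a uniquely ergodic subshift of entropy $h_0>h_1/\delta$, on an alphabet $\cA_0$ disjoint from $\cA_1$. Suppose that $\varphi$ depends on the coordinates $0,\dots,r$. Extend it to $(\cA_0\cup\cA_1)^\N$ by setting it to zero whenever one of these coordinates lies in $\cA_0$. Put $\mu_t=t\mu_1+(1-t)\mu_0$ for $0\le t\le1$.

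\smallskip
\emph{The subshift.} By Lemma~\ref{lem:K}(a), for each $\ell$ there is $N_\ell$ with the following property. For $N\ge N_\ell$ and $y\in K$, fewer than $\ell^{-3}N$ positions below $N$ start a word of length $\ell$ which does not occur in $Y_1$. Take $N_\ell$ rapidly increasing. Cut $\N$ into consecutive intervals $I_j$, using length $\ell$ roughly between $N_\ell$ and $N_{\ell+1}$. Then $|I_j|\to\infty$ and $|I_j|/\min I_j\to0$. For $y\in K$, form $\tilde y$ by replacing each block $y_{I_j}$ which does not occur in $Y_1$ with a fixed word of the same length which does. The map $y\mapsto\tilde y$ is continuous. Since $\sum\ell^{-2}<\infty$, it changes $o(n)$ of the first $n$ letters, uniformly on $K$.

A \emph{$t$-pattern} is a set $V\subset\N$ which meets each $I_j$ in an initial segment whose length differs from $t|I_j|$ by at most $1$. For such $V$, $y\in K$ and $z\in Y_0$, let $x(V,y,z)$ agree with $\tilde y$ on $V$ and with $z$ elsewhere. As $t$ runs over $[0,1]$, these sequences form a compact set $X_*$. Let $X$ be the closure of $Y_0\cup Y_1\cup\bigcup_{k\ge0}\sigma^kX_*$.

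Far from the origin, a window of fixed length in $x(V,y,z)$ splits into at most four words occurring in $Y_0$ or $Y_1$. Hence every point of $X\setminus\bigcup_k\sigma^kX_*$ has a shift in $Y_0\cup Y_1$. By unique ergodicity, $x(V,y,z)$ is generic for $\mu_t$ when $V$ is a $t$-pattern. So every point of $X$ is generic for some $\mu_t$, and $\mu_0$ and $\mu_1$ are the only ergodic measures.

\smallskip
\emph{$X$ is strongly saturated.} Fix a $t$-pattern $V$. For $x=x(V,y,z)$ let $\bar x$ agree with $z$ on $V$ and with $\tilde y$ elsewhere. These sequences are uniformly generic for $\mu_{1-t}$. By Lemma~\ref{lem:count}(a) they have at most $e^{n(h(\mu_{1-t})+o(1))}$ prefixes of length $n$. The prefixes of $x$ and $\bar x$ determine those of $\tilde y$ and $z$, and leave only $e^{o(n)}$ possibilities for that of $y$.

Let $m_0$ be the normalised restriction of $\mu_0$ to a set on which the Shannon--McMillan--Breiman theorem holds uniformly. Let $m$ be the image of $m_K\times m_0$ under $(y,z)\mapsto x(V,y,z)$. Then $m(G_{\mu_t})=1$, and every cylinder of length $n$ has $m$-measure at most
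\[
e^{n(h(\mu_{1-t})+o(1))}e^{-n(h_0+h_1-o(1))}=e^{-n(h(\mu_t)-o(1))}.
\]
Thus every $\mu_t$ is attained.

\smallskip
\emph{The formula fails.} Let $\alpha=(1-\delta)\beta$ and $\eps=\delta\beta$. Let $\lambda_1\in J(\nu,\mu_1)$ have integral $\beta$. The measure $\nu\times\mu_0$ has integral $0$, so $\alpha$ is interior to the domain of $S$. The joining $(1-\delta)\lambda_1+\delta\,\nu\times\mu_0$ shows that
\[
S(\alpha)\ge\delta h_0>h_1.
\]

Let $w$ be generic for $\nu$ and satisfy Lemma~\ref{lem:K}(c). Let $x\in E_w(\alpha,\eps)$, so that $\liminf_nA_n(w,x)\ge(1-2\delta)\beta$. The point $x$ is generic for some $\mu_t$. Since $\nu$ is ergodic, every joining of $\nu$ and $\mu_t$ has the form $t\lambda+(1-t)\lambda'$ with $\lambda\in J(\nu,\mu_1)$ and $\lambda'\in J(\nu,\mu_0)$. Its integral is at most $t\beta$. Hence $t\ge1-2\delta>0$.

Suppose that $x=\sigma^kx(V,y,z)$. Outside a set of times $n$ of density zero, $\varphi(\sigma^nx)$ equals $\varphi(\sigma^{n+k}y)$ if $n+k\in V$, and equals $0$ otherwise. Therefore
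\[
\liminf_nA_n(w,x)\le\liminf_nA_n(w,\sigma^ky)+(1-t)M\le\beta'+2\delta M,
\]
which contradicts \eqref{eq:delta}. So some shift of $x$ lies in $Y_1$. We conclude that
\[
\htop(E_w(\alpha,\eps))\le\htop(Y_1)=h_1<S(\alpha)\le\inf_pP_\nu(p(f-\alpha))
\]
for almost every $w$. Thus both (ii) and (iii) fail.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGK} R. Ahlswede, P. G\'acs and J. K\"orner, Bounds on conditional probabilities with applications in multi-user communication, \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976).
\bibitem{BRS} B. B\'ar\'any, M. Rams and R. Shi, On the multifractal spectrum of weighted Birkhoff averages, \emph{Discrete Contin. Dyn. Syst.} 42 (2022).
\bibitem{Be} A. S. Besicovitch, On the sum of digits of real numbers represented in the dyadic system, \emph{Math. Ann.} 110 (1935).
\bibitem{Bo} R. Bowen, Topological entropy for noncompact sets, \emph{Trans. Amer. Math. Soc.} 184 (1973).
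\bibitem{BK} M. Brin and A. Katok, On local entropy, in \emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983.
\bibitem{CS} F. Cellarosi and Ya. G. Sinai, Ergodic properties of square-free numbers, \emph{J. Eur. Math. Soc.} 15 (2013).
\bibitem{CDS} J.-P. Conze, T. Downarowicz and J. Serafin, Correlation of sequences and of measures, generic points for joinings and ergodicity of certain cocycles, \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{D} T. Downarowicz, Lifting generic points II, arXiv:2612.05116.
\bibitem{DS} T. Downarowicz and J. Serafin, A strictly ergodic, positive entropy subshift uniformly uncorrelated to the M\"obius function, \emph{Studia Math.} 251 (2020).
\bibitem{DW} T. Downarowicz and B. Weiss, Lifting generic points, \emph{Ergodic Theory Dynam. Systems} 44 (2024).
\bibitem{E} H. G. Eggleston, The fractional dimension of a set defined by decimal properties, \emph{Quart. J. Math.} 20 (1949).
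\bibitem{F} A. Fan, Multifractal analysis of weighted ergodic averages, \emph{Adv. Math.} 377 (2021).
\bibitem{FLP} A. Fan, L. Liao and J. Peyri\`ere, Generic points in systems of specification and Banach valued Birkhoff ergodic average, \emph{Discrete Contin. Dyn. Syst.} 21 (2008).
\bibitem{FH} D.-J. Feng and W. Huang, Variational principles for topological entropies of subsets, \emph{J. Funct. Anal.} 263 (2012).
\bibitem{FS} D.-J. Feng and L. Shu, Multifractal analysis for disintegrations of Gibbs measures and conditional Birkhoff averages, \emph{Ergodic Theory Dynam. Systems} 29 (2009).
\bibitem{GMSW} N. Greenberg, J. S. Miller, A. Shen and L. B. Westrick, Dimension 1 sequences are close to randoms, \emph{Theoret. Comput. Sci.} 705 (2018).
\bibitem{Ka} T. Kamae, Subsequences of normal sequences, \emph{Israel J. Math.} 16 (1973).
\bibitem{Kr} W. Krieger, On unique ergodicity, in \emph{Proc. Sixth Berkeley Symposium}, vol. II, 1972.
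\bibitem{LW} F. Ledrappier and P. Walters, A relativised variational principle for continuous transformations, \emph{J. London Math. Soc.} 16 (1977).
\bibitem{LL} N. Liu and X. Liu, On the variational principle for a class of skew product transformations, arXiv:2406.16883.
\bibitem{MS} K. Marton and P. C. Shields, The positive-divergence and blowing-up properties, \emph{Israel J. Math.} 86 (1994).
\bibitem{MN} K. McGoff and A. B. Nobel, Empirical risk minimization and complexity of dynamical models, \emph{Ann. Statist.} 48 (2020).
\bibitem{N} C. Nan, Nonlinear thermodynamic formalism and entropy spectra for random dynamical systems, arXiv:2612.37352.
\bibitem{O} D. S. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale University Press, 1974.
\bibitem{PS} C.-E. Pfister and W. G. Sullivan, On the topological entropy of saturated sets, \emph{Ergodic Theory Dynam. Systems} 27 (2007).
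\bibitem{Sh} P. C. Shields, \emph{The ergodic theory of discrete sample paths}, Amer. Math. Soc., 1996.
\bibitem{TV} F. Takens and E. Verbitskiy, On the variational principle for the topological entropy of certain non-compact sets, \emph{Ergodic Theory Dynam. Systems} 23 (2003).
\bibitem{W} P. Walters, Regularity conditions and Bernoulli properties of equilibrium states and $g$-measures, \emph{J. London Math. Soc.} 71 (2005).
\end{thebibliography}

\end{document}
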